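\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\retr}{\operatorname{Re}\operatorname{tr}}

\begin{document}

\title{Optimal User Scaling Laws for Opportunistic Downlink Interference Alignment}
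\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a $K$-cell downlink with $M$ antennas per base station, $N$ users per cell, $L$ antennas per user, and no information exchange between cells. Opportunistic downlink interference alignment (ODIA) is known to achieve $KS$ degrees-of-freedom (DoF), $S\le M$, when $N$ grows faster than $\SNR^{(K-1)S-L+1}$. We lower this exponent for all parameter values and find the optimal one in three regimes. For the full $KM$ DoF, it is $(K-1)M-L$, whatever the length $T$ of a fading block. For $T=1$ and $KS\ge M(1+\lceil L/M\rceil)$, it is $KS-M-L$. For $S<M$ and all sufficiently large $T$, it is zero: a number of users that does not depend on the SNR is enough. Achievability comes from a lattice version of ODIA and from a linear scheme in which each user cancels all other cells by evaluating a polynomial at its own cross channels. The converse states that $N=\SNR^{\alpha}$ users, $\alpha>0$, give at most $KM-((K-1)M-L-\alpha)^+/T$ DoF. It holds for arbitrary codes, provided that users are scheduled block by block, fairly, and $\SNR^{o(1)}$ at a time.
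\end{abstract}

\section{Introduction}

A downlink user is disturbed by the streams meant for other users of its cell and by the base stations (BSs) of other cells. Interference alignment (IA)~\cite{CJ08} removes much of the resulting loss when every transmitter has global channel state information (CSI). With global CSI and time-varying channels, a cell with an $M$-antenna BS and $N$ users of $L$ antennas each can attain $NML/(NL+M)$ degrees-of-freedom (DoF)~\cite{SY13}, which tends to the interference-free value $M$. The problem is harder when a BS hears only from its own users. Suh, Ho and Tse~\cite{SHT11} showed that such feedback suffices for alignment between two cells.

For $K$ cells, the usual substitute for global CSI is multiuser diversity~\cite{VTL02}: among many users, a few happen to receive little interference. The price is a \emph{user scaling law}, that is, a rate at which $N$ must grow with the signal-to-noise ratio (SNR). Random beamforming with $S\le M$ streams per cell achieves $KS$ DoF if $N=\omega(\SNR^{KS-L})$~\cite{LCR13,NZH14}. The opportunistic downlink IA (ODIA) of Yang, Shin, Jung, Suh and Paulraj~\cite[Theorem~1]{ODIA13} adds zero-forcing inside each cell and needs only
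\begin{equation}\label{eq:old}
N=\omega\big(\SNR^{(K-1)S-L+1}\big).
\end{equation}
The journal version~\cite{ODIA17} has the same exponent. We know of no smaller exponent for this network, and of no converse that applies to general codes.

In this paper, we ask how many users are actually needed. We keep the channel model of~\cite{ODIA13} and its ban on information exchange, and write $T$ for the number of symbols in a fading block. Our results are the following.
\begin{itemize}
\item A lattice version of ODIA achieves $\min\{KM,M+L+\alpha\}$ DoF with $N=\SNR^\alpha\to\infty$ users, for every $T$ and every $\alpha\ge M\lceil L/M\rceil-L$ (Theorem~\ref{th:lattice}). It lowers the exponent in (\ref{eq:old}) by at least $1$ in all cases, and by $M-S+1$ when $KS\ge M(1+\lceil L/M\rceil)$.
\item For large $T$, a linear scheme comes arbitrarily close to $K(M-\frac1{2L})$ DoF with a \emph{constant} number of users (Theorem~\ref{th:poly}). Hence no user scaling at all is needed when $S<M$.
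\item With $N=\SNR^\alpha$ users, $\alpha>0$, the DoF is at most $KM-((K-1)M-L-\alpha)^+/T$ (Theorem~\ref{th:converse}). This bound holds for all codes under the scheduling rule (A2) of Section~\ref{sec:model}, which is obeyed by ODIA and by both of our schemes.
\item Together, these results give the optimal exponent for $S=M$ and every $T$, for $S<M$ and every large $T$, and for $T=1$ unless $KS$ is small (Corollary~\ref{cor:main}).
\end{itemize}

Several ingredients are borrowed. Aligning interference on a lattice goes back to~\cite{BPT10,MGMK14}, and serving many users through a small interference-free space is the idea of~\cite{SHT11}. The linear scheme uses the monomial counting of~\cite{CJ08}, asymmetric complex signaling~\cite{CJW10} and antenna switching~\cite{GWJ11}, and it is related to nulling at the roots of a channel polynomial~\cite{CKRD08}. The converse adapts the Fourier method that Falconer used for exceptional projections~\cite{F82}, whose sharpness is also shown by lattice-like sets~\cite{KM75}. It further uses the pinning argument of~\cite{Mon08} and Marton's coupling inequality~\cite{Mar86}.

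Section~\ref{sec:model} gives the model. Sections~\ref{sec:scheme} and~\ref{sec:ach} describe and analyze the lattice scheme, and Section~\ref{sec:poly} treats the linear scheme. Section~\ref{sec:converse} proves the converse. Section~\ref{sec:num} compares the exponents on an example, and Section~\ref{sec:conc} lists what remains open.

\section{System and Channel Models}\label{sec:model}

There are $K\ge2$ cells. We write $\rho=\SNR$, use natural logarithms, and denote entropy by $\Ent$. In block $t$, BS $k$ sends $\bX_k(t)\in\CC^{M\times T}$, and user $j$ of cell $i$ receives
\begin{equation}
\bY^{[i,j]}(t)=\sum_{k=1}^K\bH_k^{[i,j]}(t)\bX_k(t)+\bZ^{[i,j]}(t)\in\CC^{L\times T}.
\end{equation}
All channel entries are independent $\mathcal{CN}(0,1)$ variables, and all noise entries are independent $\mathcal{CN}(0,1/\rho)$ variables. The block length $T$ does not depend on $\rho$. A code spans $n$ blocks, carries an independent uniform message for each user, and satisfies $\sum_t\E\|\bX_k(t)\|_F^2\le nT$. As in~\cite{ODIA13}, the target is $KS$ DoF, where $1\le S\le M$ and $L\le(K-1)S$, and feedback inside a cell is free.

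Fix any function $J=J(\rho)$ with $J\to\infty$ and $J=\rho^{o(1)}$. We allow every scheme with the following two properties.
\begin{itemize}
\item[(A1)] \emph{Local CSI.} Let $\cH_i$ consist of the matrices $\bH_k^{[i,j]}(t)$ for all $j,k,t$ and the private randomness of BS $i$. The signal of BS $i$ is a function of $\cH_i$ and the messages of cell $i$. The users of cell $i$ may use $\cH_i$.
\item[(A2)] \emph{Opportunistic scheduling.} In each block, BS $i$ schedules at most $J$ users, using the channels of its users in that block and fresh randomness. Each user is scheduled with probability at most $J/N$. A user decodes from the blocks in which it was scheduled.
\end{itemize}
The probability bound in (A2) holds for every rule that treats the users symmetrically. Our schemes use only the CSI of the current block, although (A1) permits more.

Let $C_\Sigma(\rho)$ be the supremum of the sum-rates per symbol that are achievable with vanishing error probability as $n\to\infty$. For a given function $N=N(\rho)$, put $\DoF=\liminf_{\rho\to\infty}C_\Sigma(\rho)/\log\rho$. The \emph{optimal user scaling exponent} is
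\begin{equation}
\alpha^\star(S,T)=\inf\big\{\alpha>0:\ \DoF\ge KS\text{ when }N=\lceil\rho^\alpha\rceil\big\}.
\end{equation}
Throughout, $C$ and $c$ denote positive constants that do not depend on $\rho$, $n$ or the code.

\section{Proposed Lattice ODIA}\label{sec:scheme}

An ODIA user must null every interfering stream. Our users leave one stream in place and remove it by a modulo operation. What survives this operation is only one digit of the desired signal, but different users see different digits, so the BS recovers the loss by serving many users at once.

\subsection{Overall Procedure}

Fix integers $K_0\le K$, $g\ge3$ and $0\le m<g$, with
\begin{equation}
\beta\triangleq(K_0-1)M-L\ge0 .
\end{equation}
Cells $1,\dots,K_0$ are called \emph{full}. If $m>0$, we require $m\ge2$ and $K_0<K$, and cell $K_0+1$ is called \emph{partial}. All other cells are silent. The \emph{depth} $h_i$ of cell $i$ is $g$ if it is full and $m$ if it is partial. Let $B=\lfloor\rho^{1/(2g+4)}\rfloor$, and let $\GG$ denote the Gaussian integers.

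\subsubsection{Initialization (Choice of Constellations)}
A digit is an element of $\GG$ whose real and imaginary parts lie in $\{0,\dots,B-1\}$. The constellation $\cX_i\subset\CC^M$ consists of all vectors whose entries have the form $\sum_{s=1}^{h_i}d_sB^{-s}$ with digits $d_s$, where a full cell always sets $d_{m+1}=0$. Thus $\mathbf 0\in\cX_i\subset B^{-h_i}\GG^M$. In a full cell, each entry is also within $\sqrt2B^{-m-1}$ of $B^{-m}\GG$. We have $|\cX_i|=B^{2(J_i+1)}$, where
\begin{equation}
J_i=M(g-1)-1\ \text{ (full)},\qquad J_i=Mm-1\ \text{ (partial)}.
\end{equation}
The BS sends $\bx_i/\sqrt{2M}$ with $\bx_i\in\cX_i$, which meets the power constraint. We absorb the factor $\sqrt{2M}$ into the noise.

\subsubsection{Receive Beamforming \& Feedback}
A user of cell $i$ places its channel matrices from the full cells $k\neq i$ side by side in a matrix $\bG$, which has at least $L$ columns. It computes the vector $\bu\in\CC^L$ for which the first $L$ entries of $\bu^\top\bG$ are $(1,0,\dots,0)$. The user is \emph{eligible} if
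\begin{itemize}
\item[(i)] $\frac12\le\|\bu\|\le2$;
\item[(ii)] every remaining entry of $\bu^\top\bG$ has modulus at most $B^{-h_i-1}$;
\item[(iii)] in case cell $i$ is full and $m>0$, every entry of $\bu^\top\bH^{[i,j]}_{K_0+1}$ is within $B^{-g-1}$ of $B^{m-g}\GG$.
\end{itemize}
An eligible user feeds back its effective channel $\bff=(\bH_i^{[i,j]})^\top\bu$.

\subsubsection{User Scheduling}
BS $i$ picks $J_i$ eligible users uniformly at random. We number them $1,\dots,J_i$. If there are too few, it schedules nobody and sends $\mathbf0$. This rule satisfies (A2) for large $\rho$.

\subsubsection{Precoding \& Downlink Data Transmission}
At each symbol time, the code symbol of user $j$ is a point $\tau_j$ of the torus $\CC/\GG$. Let $\square$ be the set of points whose real and imaginary parts lie in $[0,1/B)$. The BS sends some $\bx_i\in\cX_i$ with
\begin{equation}\label{eq:precode}
B^{h_i}\bff_j^\top\bx_i-\tau_j\in\square\pmod{\GG},\qquad j=1,\dots,J_i,
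\end{equation}
and sends $\mathbf0$ if there is none. A scheduled user with received vector $\mathbf y$ keeps $\hat\tau_j=B^{h_i}\bu^\top\mathbf y\bmod\GG$.

\subsection{Achievable Sum-Rate}

By (ii), the full cells $k\ne i$ contribute to $\bu^\top\mathbf y$ one constellation entry plus $O(B^{-h_i-1})$. That entry is within $O(B^{-h_i-1})$ of $B^{-h_i}\GG$, whether $h_i=g$ or $h_i=m$. By (iii), the partial cell contributes to a user of a full cell an element of $B^{-g}\GG$ plus $O(B^{-g-1})$. After scaling by $B^{h_i}$, all inter-cell interference therefore lies within $O(1/B)$ of $\GG$, whatever the other BSs send from their constellations. The scaled noise has standard deviation $O(B^{-2})$. Hence, if (\ref{eq:precode}) holds, $\hat\tau_j$ is within $C/B$ of $\tau_j$ with probability $1-o(1)$.

Use independent random codebooks with i.i.d.\ uniform symbols on $\CC/\GG$. Each user then sees a channel that is memoryless across blocks. Suppose that, with probability $1-o(1)$, enough users are eligible and (\ref{eq:precode}) is solvable. The torus has unit area, so the differential entropy of $\hat\tau_j-\tau_j$ is at most $-(2-o(1))\log B$. A scheduled user thus obtains $I(\tau_j;\hat\tau_j)\ge(2-o(1))\log B$ per symbol, and
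\begin{equation}\label{eq:dofg}
\DoF\ge\frac{1}{g+2}\sum_{i\text{ not silent}}J_i .
\end{equation}

\section{DoF Achievability}\label{sec:ach}

Two lemmas verify the suppositions behind (\ref{eq:dofg}).

\begin{lemma}\label{lem:eligible}
Each user of a non-silent cell is eligible with probability at least $c\rho^{-a}$, where $a=(g+1)\beta/(g+2)$ if $m=0$, and $a=((g+1)\beta+(m+1)M)/(g+2)$ if $m>0$.
\end{lemma}
\begin{IEEEproof}
Condition (i) has a fixed positive probability. Given $\bu$, the entries tested in (ii) and (iii) are independent $\mathcal{CN}(0,\|\bu\|^2)$ variables. Each passes (ii) with probability at least $cB^{-2(h_i+1)}$. Each passes (iii) with probability at least $cB^{2(g-m)}B^{-2(g+1)}=cB^{-2(m+1)}$. A full cell tests $\beta$ entries in (ii), and $M$ entries in (iii) if $m>0$. The partial cell tests $\beta+M$ entries in (ii), and $(m+1)(\beta+M)\le(g+1)\beta+(m+1)M$. Finally, $B^2\le\rho^{1/(g+2)}$.
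\end{IEEEproof}

\begin{lemma}\label{lem:cover}
Given that $J_i$ users are scheduled, (\ref{eq:precode}) is solvable with probability at least $1-CB^{-2}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cover}.
\end{IEEEproof}

\begin{theorem}[User scaling law]\label{th:lattice}
Let $T\ge1$ and $\alpha\ge M\lceil L/M\rceil-L$. If $N\to\infty$ and $N\ge\rho^{\alpha-o(1)}$, then
\begin{equation}
\DoF\ge\min\{KM,\ M+L+\alpha\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
We may assume $\alpha\le(K-1)M-L$. Write $M+L+\alpha=(K_0+\theta)M$ with $K_0$ an integer and $0\le\theta<1$. The lower bound on $\alpha$ gives $\beta\ge0$, and $\alpha=\beta+\theta M$. Also $K_0\le K$, with $K_0<K$ if $\theta>0$.

Take $g$ large. Let $m=0$ if $\theta=0$, and $m=\lfloor\theta g\rfloor-1$ otherwise. Then either $a<\alpha$ or $a=0$, so $N\rho^{-a}\to\infty$. Users are eligible independently, so by Lemma~\ref{lem:eligible} each non-silent cell has $J_i$ eligible users with probability $1-o(1)$. With Lemma~\ref{lem:cover}, this proves (\ref{eq:dofg}). Its right-hand side tends to $(K_0+\theta)M$ as $g\to\infty$.
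\end{IEEEproof}

Using only $S$ antennas at each BS and taking $\alpha=(K-1)S-L$, we obtain $KS$ DoF with
\begin{equation}\label{eq:new}
N\ge\rho^{(K-1)S-L-o(1)},\qquad N\to\infty .
\end{equation}
This saves a factor $\rho$ over (\ref{eq:old}) for all parameter values. Using all $M$ antennas in fewer cells can save more.

\begin{remark}
The feedback is no larger than in ODIA: one eligibility bit and one effective channel vector. The costs lie elsewhere. The BS must search its constellation, it serves more users at once, and we control the sum-rate only up to $o(\log\rho)$.
\end{remark}

\section{ODIA with Symbol Extension}\label{sec:poly}

When blocks are long, a user need not wait for a favorable channel. As an illustration, let a two-antenna BS send the coefficient sequences of the polynomials $zp(z)$ and $-p(z)$. A single-antenna user with channel $(h_1,h_2)$ receives the coefficients of $(h_1z-h_2)p(z)$. Evaluating at $z=h_2/h_1$ removes this BS exactly, although the BS does not know $(h_1,h_2)$. With separate variables for each BS, one evaluation removes all other cells.

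\begin{theorem}[Constant number of users]\label{th:poly}
Let $d\ge1$ be an integer, and put
\[
\nu=2LM,\qquad Q=\binom{d+\nu-1}{d}^{K},\qquad N_0=\frac{d(\nu-1)}{d+1}\,Q .
\]
If $N\ge N_0$, then a linear scheme achieves
\begin{equation}\label{eq:poly}
\DoF\ge K\,\frac{d}{d+1}\Big(M-\frac1{2L}\Big)\cdot\frac{LQ}{T}\Big\lfloor\frac{T}{LQ}\Big\rfloor .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\Theta=(\Theta_1,\dots,\Theta_K)$ be variable matrices in $\CC^{L\times M}$, each regarded as $\nu$ real variables. Let $\phi_1,\dots,\phi_Q$ be the monomials in these real variables that have degree exactly $d$ in each $\Theta_k$. Divide a block into frames of $LQ$ symbols. In one frame, BS $k$ sends matrices $\bX_{k,1},\dots,\bX_{k,Q}\in\CC^{M\times L}$, which we identify with the polynomial $\bX_k(\Theta)=\sum_q\phi_q(\Theta)\bX_{k,q}$.

\emph{Reference space.} BS $k$ confines its signal to the real vector space
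\[
\mathcal V_k=\big\{\bX:\ \retr\big(\Theta_k\bX(\Theta)\big)=0\text{ for all }\Theta\big\}.
\]
The pairing $\retr(\Theta_k\bX)$ is nondegenerate. Hence $\bX\mapsto\retr(\Theta_k\bX(\Theta))$ maps onto the real polynomials that are homogeneous of degree $d+1$ in $\Theta_k$ and of degree $d$ in each other matrix. That space has dimension $Q(d+\nu)/(d+1)$, so
\[
\dim\mathcal V_k=\nu Q-\frac{d+\nu}{d+1}\,Q=N_0 .
\]

\emph{Receive filter.} In each block, BS $i$ schedules $N_0$ users at random, numbered $1,\dots,N_0$. User $j$ uses the point $\Theta^{[j]}$ given by $\Theta_k^{[j]}=\bH_k^{[i,j]}$ for $k\neq i$ and $\Theta_i^{[j]}=\mathbf U_j$, where the constant matrices $\mathbf U_j$ are chosen below. From its received matrices $\bY_1,\dots,\bY_Q\in\CC^{L\times L}$ it forms
\[
\sum_q\phi_q(\Theta^{[j]})\retr\bY_q=\sum_{k=1}^K\retr\big(\bH_k^{[i,j]}\bX_k(\Theta^{[j]})\big)+\text{noise}.
\]
Every term with $k\neq i$ vanishes by the definition of $\mathcal V_k$. What remains is the real linear functional $\lambda_j(\bX_i)=\retr(\bH_i^{[i,j]}\bX_i(\Theta^{[j]}))$ on $\mathcal V_i$, which BS $i$ knows.

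\emph{Zero-forcing.} If $\retr(\bH\bX(\Theta))=0$ for all $\bH$ and $\Theta$, then $\bX=0$. These functionals therefore span the dual of $\mathcal V_i$, and some $N_0$ pairs $(\bH,\Theta)$ give a basis. Let $\mathbf U_1,\dots,\mathbf U_{N_0}$ be the $\Theta_i$-components of these pairs. The determinant of $(\lambda_1,\dots,\lambda_{N_0})$ is then a nonzero polynomial in the channel entries, so it is nonzero almost surely.

Let $\bX^{(1)},\dots,\bX^{(N_0)}\in\mathcal V_i$ be the dual basis. BS $i$ sends $\gamma\sum_js_j\bX^{(j)}$, where the symbols $s_j$ are uniform on $[-1,1]$ and $\gamma=1/\sum_j\|\bX^{(j)}\|$. User $j$ observes $\gamma s_j$ plus Gaussian noise. For almost every channel, its mutual information per frame is at least $\frac12\log\rho-O(1)$. By Fatou's lemma, each cell obtains $N_0/2$ DoF per frame, which is (\ref{eq:poly}).
\end{IEEEproof}

For $d=2M$ we have $\frac d{d+1}(M-\frac1{2L})\ge M-\frac{2M}{2M+1}>M-1$. Hence there are $N_0$ and $T_0$, depending only on $K$, $M$ and $L$, such that $N\ge N_0$ and $T\ge T_0$ give more than $K(M-1)$ DoF.

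\begin{remark}\label{rem:sub}
The user reads only one antenna per symbol. If it could be served on $r$ independently faded subcarriers at once, the same proof would apply with $rL$ in place of $L$, and the loss $\frac1{2L}$ would become $\frac1{2rL}$.
\end{remark}

\section{Optimality of the User Scaling Laws}\label{sec:converse}

In this section, $N=\rho^{\alpha+o(1)}$ with $\alpha>0$. The converse rests on a simple principle. If the signals of the other BSs, read to $m$ digits, carry more entropy than $L$ antennas can resolve plus $\log N$, then their sum looks like smooth noise at that scale to all $N$ users at once.

Fix $\delta\in(0,1)$ and an integer $g\ge3$. We now put
\[
B=\lceil\rho^{(1+4\delta)/(2g)}\rceil,\qquad b=2\log B,\qquad \sigma^2=(48\rho^{1+2\delta})^{-1}.
\]
The \emph{grid} consists of the complex numbers whose real and imaginary parts lie in $[0,1)$ and have $g$ digits in base $B$. For a vector $\bx$ on the grid, $\bx^{(m)}$ denotes the first $m$ digits of each real coordinate, with $\bx^{(m)}=\bx$ for $m\ge g$. We write $\epsilon$ for any quantity that tends to $0$ as $\rho\to\infty$, uniformly in $n$ and in the code. When a cell $i$ is fixed, $W_j$ is the message of its user $j$, and $Y_j$ is the output of that user in its scheduled blocks.

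The first lemma makes the inputs discrete.

\begin{lemma}\label{lem:quant}
There are functions $\Xi_k(t)$ of $\bX_k(t)$, with entries on the grid, such that replacing each $\bX_k(t)$ by $\Xi_k(t)$ and the noise variance by $\sigma^2$ decreases $\sum_jI(W_j;Y_j\mid\cH_i)$ by at most $n\epsilon$, for each $i$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:quant}.
\end{IEEEproof}

From now on we work in this discrete system, and $\bx_{k,t}$ denotes the first column of $\Xi_k(t)$. The second lemma makes the interference independent across blocks.

\begin{lemma}\label{lem:decouple}
There is a random variable $\cR$, independent of the system, and there are functions $\Gamma_k$ of $(\cR,\Xi_k)$ with the following properties. Each $\Gamma_k$ contains $\cR$ and columns $2,\dots,T$ of every $\Xi_k(t)$, and
\begin{equation}\label{eq:gamma}
\Ent(\Gamma_k\mid\cR)\le n(T-1)Mgb+n\epsilon .
\end{equation}
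Fix $i$ and let $\Gamma=(\Gamma_k)_{k\ne i}$. For $k\neq i$ and all $t$, draw $\tilde\bx_{k,t}$ from the conditional law $P(\bx_{k,t}\mid\Gamma_k)$, independently of each other and of everything else given $\Gamma$. Let $\tilde Y_j$ be $Y_j$ with $\tilde\bx_{k,t}$ in place of $\bx_{k,t}$. Then
\begin{equation}\label{eq:decouple}
\sum_jI(W_j;Y_j\mid\cH_i)\le\sum_jI(W_j;\tilde Y_j\mid\cH_i,\Gamma)+n\epsilon .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:decouple}.
\end{IEEEproof}

The third lemma is the precise form of the principle stated above.

\begin{lemma}\label{lem:smooth}
Let $\bv$ be a random grid vector in $\CC^{(K-1)M}$, and let $0\le m_0\le g-3$. Suppose that, for $m_0<m\le g$, every value of $\bv^{(m)}$ has probability at most $\kappa e^{-b(Lm+L+1)}/N$. Let $\bH_j\in\CC^{L\times M}$ and $\bG_j\in\CC^{L\times(K-1)M}$, $j\le N$, have independent $\mathcal{CN}(0,1)$ entries, independent of $\bv$. Let $f_j$ be the density of $\bG_j\bv+\mathbf z$ given $\bG_j$, where $\mathbf z\sim\mathcal{CN}(\mathbf0,\sigma^2\mathbf I)$. Put
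\[
\eta_j=\max\big\|f_j(\cdot-\bH_j\bx)-f_j(\cdot-\bH_j\bx')\big\|_1,
\]
where the maximum is over grid vectors $\bx,\bx'$ with the same first $m_0+2$ digits. Then
\[
\E\max_j\eta_j\le C(1+\sqrt\kappa)(\log\rho)^L/B .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:smooth}.
\end{IEEEproof}

\begin{theorem}[DoF upper bound]\label{th:converse}
Assume (A1) and (A2). If $N=\rho^{\alpha+o(1)}$ with $\alpha>0$, then
\begin{equation}
\limsup_{\rho\to\infty}\frac{C_\Sigma(\rho)}{\log\rho}\le KM-\frac{\big((K-1)M-L-\alpha\big)^+}{T}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
By Fano's inequality and Lemma~\ref{lem:quant}, it suffices to bound $\sum_i\sum_jI(W_j;Y_j\mid\cH_i)$ in the discrete system. Note that $gb=(1+4\delta+o(1))\log\rho$. Each cell contributes at most $\Ent(\Xi_i)\le nTMgb$, which gives the bound $KM$ as $\delta\to0$. We now prove the other bound.

\emph{Step 1: Depths.} For each $k$ and $t$, define the random \emph{profile}
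\[
e_{k,t}(m)=\min\Big\{Mm,\ \big\lfloor-b^{-1}\log P(\bx_{k,t}^{(m)}\mid\Gamma_k)\big\rfloor\Big\},\qquad0\le m\le g,
\]
where the probability is evaluated at the realized values. A profile is nondecreasing and starts at $0$, and there are at most $C$ possible profiles. Let $m_{i,t}$ be the largest $m\le g$ such that
\begin{equation}\label{eq:depth}
\sum_{k\neq i}e_{k,t}(m)\le Lm+L+1+b^{-1}\log N .
\end{equation}
If $i_0$ maximizes $m_{i,t}$, then (\ref{eq:depth}) for $i_0$ and $e_{i_0,t}\le Mg$ give
\begin{equation}\label{eq:sumdepth}
\sum_ie_{i,t}(m_{i,t})\le\sum_ie_{i,t}(m_{i_0,t})\le(M+L)g+L+1+b^{-1}\log N .
\end{equation}

\emph{Step 2: A common genie for each cell.} Fix $i$ and apply Lemma~\ref{lem:decouple}. Compute the profiles of the cells $k\neq i$, and hence $m_t=m_{i,t}$, from the $\tilde\bx_{k,t}$. Given $\cR$, the pairs $(\Gamma_k,\Xi_k)$ are independent by (A1), so this does not change the joint law of the $K$ profiles in block $t$.

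Let $\cO$ consist of $\cH_i$, $\Gamma$ and the profiles of the cells $k\neq i$ in all blocks. It is independent of the messages of cell $i$. Let $\cG$ consist of $\Gamma_i$ and $\bx_{i,t}^{(m_t+2)}$ for all $t$. By the chain rule,
\begin{align}
\sum_jI(W_j;\tilde Y_j\mid\cH_i,\Gamma)&\le\sum_jI(W_j;\tilde Y_j,\cG\mid\cO,W_1,\dots,W_{j-1})\nonumber\\
&\le\Ent(\cG\mid\cO)+\sum_jI(\Xi_i;\tilde Y_j\mid\cG,\cO).\label{eq:genie}
\end{align}

\emph{Step 3: Entropy of the genie.} The vector $\bx_{i,t}^{(m)}$ takes at most $e^{Mmb}$ values. So, given $\Gamma_i$, the quantity $-\log P(\bx_{i,t}^{(m)}\mid\Gamma_i)$ exceeds $Mmb+y$ with probability at most $e^{-y}$. Its conditional mean is therefore at most $b\,\E[e_{i,t}(m)\mid\Gamma_i]+b+1$. Moreover, $m_t$ is independent of $\bx_{i,t}$ given $\Gamma_i$, and two more digits cost at most $2Mb$. With (\ref{eq:gamma}), we get
\begin{equation}\label{eq:entgenie}
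\Ent(\cG\mid\cO)\le n(T-1)Mgb+b\sum_t\E\,e_{i,t}(m_{i,t})+n\big((2M+1)b+1+\epsilon\big).
\end{equation}

\emph{Step 4: The users learn almost nothing more.} Given $(\cG,\cO)$, columns $2,\dots,T$ of the outputs are known signals plus independent noise. Given $\cO$, the vectors $\tilde\bv_t=(\tilde\bx_{k,t})_{k\neq i}$ are independent of each other and of $\Xi_i$. So, given $(\Xi_i,\cO)$, the first output columns of user $j$ are independent, with densities $f_{j,t}(\cdot-\bH_i^{[i,j]}(t)\bx_{i,t})$. Here $f_{j,t}$ is the conditional density of interference plus noise.

Let $q_{j,t}$ be the average of $f_{j,t}(\cdot-\bH_i^{[i,j]}(t)\bx)$ over the grid vectors $\bx$ that share their first $m_t+2$ digits with $\bx_{i,t}$. It is determined by $(\cG,\cO)$, and the ratio of the true density to $q_{j,t}$ is at most $e^{Mgb}$. Since $r\log r\le(r-1)(1+\log r)$ for $r\ge1$, the relative entropy of the true density with respect to $q_{j,t}$ is at most $(1+Mgb)\eta_{j,t}$. Here $\eta_{j,t}$ is defined as in Lemma~\ref{lem:smooth} with $m_0=m_t$, and $\eta_{j,t}=0$ if $m_t+2\ge g$. At most $J$ users are scheduled in a block, so
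\begin{equation}\label{eq:leak}
\sum_jI(\Xi_i;\tilde Y_j\mid\cG,\cO)\le J(1+Mgb)\sum_t\E\max_j\eta_{j,t}.
\end{equation}

Let $\pi_t$ be the conditional probability, given $\Gamma$, of the realized profiles of the cells $k\ne i$ in block $t$. By the definition of a profile, every value of $\tilde\bv_t^{(m)}$ has probability at most $\pi_t^{-1}\exp(-b\sum_{k\neq i}e_{k,t}(m))$ given $\cO$. For $m>m_t$, inequality (\ref{eq:depth}) fails, so the hypothesis of Lemma~\ref{lem:smooth} holds with $\kappa=1/\pi_t$. The channels of cell $i$ are independent of $\Gamma$ and of the $\tilde\bv_t$. Also $\E[1/\pi_t]\le C$, because the number of profiles is bounded. Hence (\ref{eq:leak}) is at most $CnJ(\log\rho)^{L+1}/B=n\epsilon$.

\emph{Step 5: Summation.} Sum (\ref{eq:decouple}) and (\ref{eq:genie})--(\ref{eq:leak}) over $i$, use (\ref{eq:sumdepth}), and let $n\to\infty$. We obtain
\[
T\,C_\Sigma(\rho)\le\big((T-1)KM+M+L\big)gb+\log N+\big(K(2M+1)+L+1\big)b+K+\epsilon .
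\]
Divide by $T\log\rho$, let $\rho\to\infty$, and then let $\delta\to0$ and $g\to\infty$. The right-hand side tends to $((T-1)KM+M+L+\alpha)/T=KM-((K-1)M-L-\alpha)/T$.
\end{IEEEproof}

\begin{corollary}[Optimal user scaling law]\label{cor:main}
Under (A1) and (A2), the following hold.
\begin{itemize}
\item[(a)] $\alpha^\star(S,T)\le(K-1)S-L$ for every $T$.
\item[(b)] $\alpha^\star(M,T)=(K-1)M-L$ for every $T$.
\item[(c)] $\alpha^\star(S,T)=0$ for $S<M$ and $T\ge T_0$, and a constant $N$ suffices.
\item[(d)] $\alpha^\star(S,1)=KS-M-L$ if $KS\ge M(1+\lceil L/M\rceil)$. More generally, for $T=1$ and $N=\rho^{\alpha+o(1)}$ with $\alpha>0$ and $\alpha\ge M\lceil L/M\rceil-L$, the DoF equals $\min\{KM,M+L+\alpha\}$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
Part (a) is (\ref{eq:new}), and (c) is Theorem~\ref{th:poly} with $d=2M$. Parts (b) and (d) combine Theorems~\ref{th:lattice} and~\ref{th:converse}.
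\end{IEEEproof}

\section{Numerical Comparison}\label{sec:num}

Table~\ref{tab} evaluates the exponents for $K=3$, $M=4$ and $L=2$, the network simulated in~\cite{ODIA13}. The entry $1$ comes from Theorem~\ref{th:lattice} with three antennas per BS. These are asymptotic statements, and we make no claim about moderate SNR. In particular, the constants of Theorem~\ref{th:poly} are large: here $d=2$ gives $2.5$ DoF per cell, with $Q=136^3$ and $N_0=10Q$.

\begin{table}[h]
\caption{User scaling exponents for $K=3$, $M=4$, $L=2$}\label{tab}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $S=2$ & $S=3$ & $S=4$\\ \hline
Random beamforming~\cite{LCR13,NZH14} & 4 & 7 & 10\\
ODIA~\cite{ODIA13,ODIA17} & 3 & 5 & 7\\
Lattice ODIA, any $T$ & 1 & 3 & 6\\ \hline
Optimal exponent, $T=1$ & at most 1 & 3 & 6\\
Optimal exponent, $T\ge T_0$ & 0 & 0 & 6\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conc}

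The exponent $(K-1)S-L+1$ of ODIA is never optimal. Full DoF requires exactly the exponent $(K-1)M-L$, and every target $KS$ with $S<M$ needs only a constant number of users once the blocks are long enough.

Three questions remain open. First, our converse uses (A2) and $\alpha>0$. We have not proved it for schemes in which all users listen to all blocks. Second, for $S<M$ we have only bounds when $1<T<T_0$, or when $T=1$ and $KS<M(1+\lceil L/M\rceil)$. Third, the gap in Theorem~\ref{th:converse} vanishes as $T\to\infty$. If $T$ may grow with the SNR, we do not know whether the last $\frac1{2L}$ DoF per cell can be obtained with fewer users. Remark~\ref{rem:sub} shows that it can be approached when many subcarriers are available.

\appendices

\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

Scheduling depends only on the cross channels and on fresh randomness. Given these, the $\bff_j$ are independent $\mathcal{CN}(\mathbf0,s_j\mathbf I)$ vectors with $s_j\ge1/4$. Let $\chi$ be the indicator of $\square$ on $\CC/\GG$. The number of solutions of (\ref{eq:precode}) is
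\[
V=\sum_{\mathbf n\in B^{h_i}\cX_i}\ \prod_{j=1}^{J_i}\chi(\bff_j^\top\mathbf n-\tau_j).
\]
The $\tau_j$ are independent and uniform, so $\E V=|\cX_i|B^{-2J_i}=B^2$. The Fourier coefficients of $\chi$ satisfy $|\hat\chi(w)|\le B^{-2}$. For $\mathbf n\ne\mathbf n'$, Parseval's identity and the Gaussian characteristic function give
\begin{align*}
\E\big[\chi(\bff_j^\top\mathbf n-\tau_j)\chi(\bff_j^\top\mathbf n'-\tau_j)\big]
&=\sum_{w\in\GG}|\hat\chi(w)|^2e^{-\pi^2s_j|w|^2\|\mathbf n-\mathbf n'\|^2}\\
&\le B^{-4}\big(1+Ce^{-\|\mathbf n-\mathbf n'\|^2}\big),
\end{align*}
because $\|\mathbf n-\mathbf n'\|\ge1$ and $\pi^2s_j>1$. The product over $j$ is at most $B^{-4J_i}(1+Ce^{-\|\mathbf n-\mathbf n'\|^2})$, and $\sum_{\mathbf n'\in\GG^M}e^{-\|\mathbf n-\mathbf n'\|^2}\le C$. Hence
\[
\operatorname{Var}V\le\E V+C|\cX_i|B^{-4J_i}\le C\,\E V .
\]
Chebyshev's inequality gives $\Pr\{V=0\}\le CB^{-2}$.

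\section{Proof of Lemma~\ref{lem:quant}}\label{app:quant}

Write $\bX_k(t)=\bX_k'(t)+\bX_k''(t)$, where $\bX_k''(t)=\bX_k(t)$ if $\|\bX_k(t)\|_F>\rho^\delta$, and $\bX_k''(t)=0$ otherwise. Add $\frac12$ to each real coordinate of $\bX_k'(t)/(4\rho^\delta)$ and truncate to $g$ digits. This defines $\Xi_k(t)$. Since $B^g\ge\rho^{1/2+2\delta}$, the truncation changes each real coordinate of $\bX_k'(t)$ by at most $4\rho^{-1/2-\delta}$.

Split the noise into three independent parts of variance $1/(3\rho)$. Up to a known offset, an output is the sum of
\[
4\rho^\delta\sum_k\bH_k^{[i,j]}\Xi_k+\bZ_1,\qquad\Delta'+\bZ_2,\qquad\Delta''+\bZ_3,
\]
where $\Delta'$ is due to the truncation and $\Delta''$ to the $\bX_k''$. The first term is a scaled output of the discrete system. Give the user all three terms. By the chain rule, the last two add at most
\[
I(\Delta';\Delta'+\bZ_2\mid\cH_i)+I(\Delta'';\Delta''+\bZ_3\mid\cH_i)
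\]
for each scheduled block. We bound these terms uniformly in $j$.

Let $\Lambda_t^2=\max_j\sum_k\|\bH_k^{[i,j]}(t)\|_F^2$, so that $\E\Lambda_t^2\le C\log\rho$. Given $\cH_i$, the Gaussian upper bound shows that the first term is at most $C\Lambda_t^2\rho^{-2\delta}$.

For the second term, let $F_t$ be the event that some $\bX_k''(t)$ is nonzero. Put $q_t=\Pr\{F_t\}$ and $P_t=\sum_k\|\bX_k(t)\|_F^2$. Markov's inequality gives $\sum_tq_t\le nKT\rho^{-2\delta}$. Given a value $h$ of $\cH_i$, the second term is at most
\[
\Ent(1_{F_t}\mid h)+\Pr\{F_t\mid h\}\,LT\log\big(1+3\rho\Lambda_t^2\,\E[P_t\mid h,F_t]\big).
\]
The binary entropy of $q$ is at most $2\sqrt q$, and $\log(1+xyz)\le\log(1+x)+\sqrt y+\sqrt z$. By the Cauchy--Schwarz inequality, the average over $h$ is thus at most $C\sqrt{q_t}\,(\log\rho+\sqrt{\E P_t})$. The sum over $t$ is at most $Cn\rho^{-\delta}\log\rho$.

Each block has at most $J$ scheduled users, so the total loss is at most $CnJ\rho^{-\delta}\log\rho=n\epsilon$.

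\section{Proof of Lemma~\ref{lem:decouple}}\label{app:decouple}

Let $p=J/N=\rho^{-\alpha+o(1)}$ and $s=\lfloor p^{-1/2}\rfloor$. Let $R_1,\dots,R_s$ be independent random subsets of $\{1,\dots,n\}$, each containing every index independently with probability $p$. Let $\Gamma_k^r$ consist of columns $2,\dots,T$ of all $\Xi_k(t)$, the sets $R_1,\dots,R_r$, and the $\bx_{k,t}$ with $t\in R_1\cup\dots\cup R_r$. By the chain rule, $\sum_{r<s}I(\bx_{k,t};\Gamma_k^{r+1}\mid\Gamma_k^r)\le Mgb$. Hence, for some $r<s$, the choices $\Gamma_k=\Gamma_k^r$, $\cR=(R_1,\dots,R_r)$ and $R=R_{r+1}$ satisfy
\begin{equation}\label{eq:pin}
\sum_k\sum_tI\big(\bx_{k,t};(\bx_{k,t'})_{t'\in R}\,\big|\,\Gamma_k,R\big)\le nKMgb/s .
\end{equation}
The revealed first columns have entropy at most $nspMgb=n\epsilon$ given $\cR$, which proves (\ref{eq:gamma}).

Fix user $j$ of cell $i$, and let $A$ be its set of scheduled blocks. Put $\bv_t=(\bx_{k,t})_{k\ne i}$ and $\tilde\bv_t=(\tilde\bx_{k,t})_{k\ne i}$. By (A1), the pair $(\Gamma,(\bv_t)_t)$ is independent of $\cH_i$ and of the messages of cell $i$. Given $(\Gamma,A)$, let $\mathcal D$ be the relative entropy of the law of $\bv_A=(\bv_t)_{t\in A}$ with respect to the product of its marginals. This product is the law of $\tilde\bv_A$.

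By (A2), $A$ contains each index independently with probability at most $p$. It can therefore be coupled to be a subset of $R$. The chain rule, the independence of the BSs given $\cR$, and (\ref{eq:pin}) yield
\[
\E\mathcal D=\sum_t\Pr\{t\in A\}\,I\big(\bv_t;\bv_{A_{<t}}\,\big|\,\Gamma,A_{<t}\big)\le pnKMgb/s,
\]
where $A_{<t}=A\cap\{1,\dots,t-1\}$.

Marton's inequality~\cite{Mar86} states that a law $P$ and a product law $P'$ on $\ell$ coordinates have a coupling whose expected Hamming distance is at most $\sqrt{\ell D(P\|P')/2}$. Couple $\bv_A$ and $\tilde\bv_A$ in this way, given $(\Gamma,A)$. Since $\E|A|\le pn$, the Cauchy--Schwarz inequality bounds the expected number of $t\in A$ with $\bv_t\neq\tilde\bv_t$ by $pnq$, where $q=\sqrt{KMgb/s}\le\rho^{-c}$. Describing the positions and values of these differences gives
\[
\Ent(\bv_A-\tilde\bv_A\mid A)\le pn\,(2\sqrt q+Cgb\,q).
\]
The output $Y_j$ is a function of $\tilde Y_j$, $\bv_A-\tilde\bv_A$ and $\cH_i$, and $\Gamma$ is independent of $(W_j,\cH_i)$. Thus
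\[
I(W_j;Y_j\mid\cH_i)\le I(W_j;\tilde Y_j\mid\cH_i,\Gamma)+pn\,(2\sqrt q+Cgb\,q).
\]
The mutual information on the right does not depend on the coupling. Summing over the $N$ users and using $Np=J=\rho^{o(1)}$ proves (\ref{eq:decouple}).

\section{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}

Let $\mu$ be the law of $\bv$. We take Fourier transforms with the kernel $\exp(-\sqrt{-1}\operatorname{Re}\xi^*\mathbf y)$. Fix a Schwartz function $\psi$ on $\CC^L$ whose transform equals $1$ on the unit ball. Put $r=B^{m_0+1}$, $\psi_r(\mathbf y)=r^{2L}\psi(r\mathbf y)$ and $w_j=f_j-f_j*\psi_r$. Then $\hat w_j(\xi)=0$ for $\|\xi\|\le r$, and
\[
|\hat w_j(\xi)|\le C\,|\hat\mu(\bG_j^*\xi)|\,e^{-\sigma^2\|\xi\|^2/4}.
\]
Let $B^m\le\|\xi\|<B^{m+1}$ with $m_0<m\le g$. Averaging over $\bG_j$ gives
\[
\E|\hat\mu(\bG_j^*\xi)|^2=\iint e^{-\|\xi\|^2\|\bv-\bv'\|^2/4}\,d\mu(\bv)\,d\mu(\bv')\le\frac{C\kappa\,e^{-b(Lm+L+1)}}{N}.
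\]
For the inequality, split the inner integral into the cubes of side $B^{-m}$ on which the first $m$ digits are constant, and sum the Gaussian weights. The shell in question has volume at most $Ce^{bL(m+1)}$, and $e^{-b}=B^{-2}$. The frequencies with $\|\xi\|\ge B^{g+1}$ contribute less than any power of $1/\rho$, because $\sigma B^g\ge\rho^\delta/7$. Plancherel's theorem now gives $\E\|w_j\|_2^2\le C(1+\kappa)/(NB^2)$. Consequently,
\begin{equation}\label{eq:l2}
\E\max_j\|w_j\|_2\le\Big(\sum_j\E\|w_j\|_2^2\Big)^{1/2}\le C(1+\sqrt\kappa)/B .
\end{equation}

Except with probability at most $C/B$, all $\bH_j$ and $\bG_j$ have norm at most $\log\rho$. On the exceptional event we use $\eta_j\le2$. Otherwise, $\bG_j\bv$ lies in a ball of radius $C\log\rho$. Outside the concentric ball whose radius is larger by $2$, the function $w_j$ has $L^1$ norm at most $C/B$, by the decay of the noise density and of $\psi_r$. Inside it, we apply the Cauchy--Schwarz inequality. Hence
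\[
\|w_j\|_1\le C(\log\rho)^L\|w_j\|_2+C/B .
\]
A translation by $\mathbf a$ changes $f_j*\psi_r$ by at most $Cr\|\mathbf a\|$ in $L^1$. For $\mathbf a=\bH_j(\bx-\bx')$ we have $\|\mathbf a\|\le CB^{-m_0-2}\log\rho$. Therefore $\eta_j\le2\|w_j\|_1+C(\log\rho)/B$, and (\ref{eq:l2}) completes the proof.

\end{document}
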